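\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{problem}{Problem}[section]
\newtheorem{remark}{Remark}[section]
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\ad}{ad}
\def\d{\mathrm d}
\def\e{\mathrm e}
\def\1{\mathbf 1}
\def\C{\mathbb C}
\def\O{\mathcal O}
\def\T{\mathcal T}
\def\F{\mathcal F}
\def\pa{\partial}
\def\QED{\hfill$\blacksquare$\par\medskip}

\title{The Malgrange form of a Riemann--Hilbert problem\\ with arbitrary vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute the exterior derivative of the Malgrange form for a Riemann--Hilbert problem on a graph in a compact Riemann surface, with no compatibility condition at the vertices. The jumps need only be of class $H^s$, $s>1/2$, on each arc, and this threshold is sharp. Local monodromy produces two additional vertex terms, one of which involves the angles between the arcs. The tau function is a section of a line bundle with this curvature, given locally by a regularized Fredholm determinant.
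\end{abstract}

\section{Introduction}

Bertola \cite{B1,B2} extended Malgrange's one-form \cite{Mal} to Riemann--Hilbert problems (RHPs) on graphs and computed its exterior derivative. The answer is an integral along the arcs plus a sum over the vertices \cite[Thm.~2.1]{B2}. That theorem concerns the sphere, analytic $SL_r$-valued jumps and non-tangential arcs. It also requires that at each vertex either the product of the jumps is identically $\1$, or all the jumps tend to $\1$ faster than any power.

This note removes these hypotheses. The last one matters most: it fails, for example, at every discontinuity of a Toeplitz symbol, and without it Malgrange's integral generally diverges. We prove that the integral has a finite part and compute its exterior derivative in any genus (Thm.~\ref{main}). We then construct the tau function (Thm.~\ref{tau}). Both results extend to arbitrary local exponents (Thm.~\ref{large}) and to deformations of the surface and of the positions of the vertices (Thm.~\ref{times}).

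Several special cases were studied after \cite{B2}. Fuchsian systems with diagonalizable non-resonant residues are treated in \cite{ILP,BK} on the sphere and in \cite{DDG} on the torus. Determinants for analytic jumps on disjoint closed contours are constructed in \cite{B3,CGL}. In higher genus, \cite{BNR} treats the monodromy of holomorphic connections, and \cite{BR} treats analytic jumps of integrable-kernel type on disjoint curves. To our knowledge the exterior derivative has not been computed for general jumps with monodromy at the vertices, even on the sphere.

The proof does not use the iterated singular integrals of \cite{B2}. We solve the problem near each vertex, pass to a smooth $\bar\pa$-operator, and apply Stokes' theorem. The link between determinants and the diagonal of a Cauchy kernel is due to Quillen \cite{Q} and Fay \cite{Fay}. For tau functions as $\bar\pa$-determinants see \cite{Pal,BGO}. The use of the Cauchy kernel to define the form in higher genus follows \cite{BNR}.

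\section{Setup and results}

\paragraph{The Riemann--Hilbert data}
\begin{enumerate}
\item A compact connected Riemann surface $X$ of genus $g$, and a line bundle $\F$ of degree $g-1$ with $H^0(X,\F)=0$. Its Cauchy kernel $S_0(z,w)$ is the section of $\F$ in $z$ whose only pole is $S_0=(z-w)^{-1}+O(1)$. In $w$ it is a section of $K_X\otimes\F^{-1}$.

\item A finite union $\Sigma$ of oriented embedded $C^1$ arcs, regular up to their endpoints and meeting only there. Tangencies are allowed, and closed curves are subdivided. The $+$ side of an arc is on its left. The endpoints are the \emph{vertices}, and at each vertex $v$ we fix a coordinate $z$ with $z(v)=0$.

\item A connected complex manifold $\T$ and, on each arc $\gamma$, a jump matrix $M\in H^s(\gamma;GL_r(\C))$ depending holomorphically on $t\in\T$. Here $\frac12<s<1$, so all H\"older exponents above $\frac12$ are covered.

At a vertex $v$ we number the arcs $\gamma_1,\dots,\gamma_n$ counterclockwise. We let $M_j$ be the jump on $\gamma_j$, inverted if $\gamma_j$ points towards $v$. The $j$-th sector lies between $\gamma_j$ and $\gamma_{j+1}$, where $\gamma_{n+1}=\gamma_1$, and has opening $\phi_j\in[0,2\pi]$. With $\delta$ the exterior derivative on $\T$, put
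\begin{equation}
N_0=\1,\qquad N_j=M_1(v)\cdots M_j(v),\qquad Y_j=\delta N_jN_j^{-1}.
\end{equation}

\item At each vertex, a matrix $L=L_v$, holomorphic in $t$, such that
\begin{equation}\label{L}
N_n\,\e^{2\pi iL}=\1
\end{equation}
and such that the real parts of its eigenvalues differ by less than $1$.
\end{enumerate}
Locally in $t$, item 4 places no restriction on $M$: take a logarithm whose cut is a ray missing the spectrum of $N_n$. It only selects the growth allowed at $v$. We assume that the index vanishes,
\begin{equation}\label{index}
\frac1{2\pi i}\int_\Sigma \d\ln\det M=\sum_v\tr L_v .
\end{equation}
Throughout, $\int_\gamma F\,\d G$ denotes the continuous extension of the usual integral to $F,G\in H^{s'}(\gamma)$, $s'>\frac12$.

A row vector $f$ of sections of $\F$, holomorphic off $\Sigma$, is \emph{admissible} if
\begin{itemize}
\item it has continuous boundary values on the open arcs, and $f_+=f_-M$;
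\item at each vertex, $f=O(|z|^\beta)$ for every $\beta<\min\operatorname{Re}\operatorname{spec}L_v$.
\end{itemize}

\begin{problem}[RHP]\label{rhp}
For $w\notin\Sigma$, find an $r\times r$ matrix $S(z,w)$ whose rows are admissible apart from a pole at $z=w$, where $S=S_0\cdot(\1+O(z-w))$.
\end{problem}

The \emph{Malgrange divisor} $\Theta\subset\T$ is the set of $t$ for which a nonzero admissible vector exists on $X$. We shall see that Problem~\ref{rhp} is uniquely solvable exactly when $t\notin\Theta$. We assume that $\Theta\ne\T$. Set
\begin{equation}
A(w)=\d_z\frac{S(z,w)}{S_0(z,w)}\bigg|_{z=w},\qquad \Xi=\delta M\,M^{-1}.
\end{equation}

\begin{remark}\rm
On the sphere, $S=\Gamma(w)^{-1}\Gamma(z)/(z-w)$, where $\Gamma$ solves the usual problem $\Gamma_+=\Gamma_-M$. Hence $A=\Gamma^{-1}\d\Gamma$.
\end{remark}

\begin{definition}
Let $\Sigma_\epsilon$ be $\Sigma$ minus the disks $|z|<\epsilon$ around the vertices. The Malgrange form on $\T\setminus\Theta$ is
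\begin{equation}\label{omega}
\omega=\lim_{\epsilon\to0}\bigg[\frac1{2\pi i}\int_{\Sigma_\epsilon}\tr(A_-\Xi)-\ln\epsilon\sum_v\tr(L_v\delta L_v)\bigg].
\end{equation}
\end{definition}

We write $\delta_1,\delta_2$ for two coordinate derivatives on $\T$, and $\alpha_i=\alpha(\delta_i)$ for a one-form $\alpha$. Thus $(\alpha\wedge\beta)(\delta_1,\delta_2)=\alpha_1\beta_2-\alpha_2\beta_1$. The differential $\d$ on $X$ acts on the coefficients $\alpha_i$.

\begin{theorem}[Extends Thm.~2.1 of \cite{B2}]\label{main}
The limit \eqref{omega} exists and is holomorphic on $\T\setminus\Theta$. Its exterior derivative is the restriction of the holomorphic two-form on $\T$
\begin{equation}\label{eta}
\eta=\frac1{4\pi i}\int_\Sigma\tr(\Xi\wedge\d\Xi)+\sum_v\eta_v,
\end{equation}
where
\begin{equation}\label{etav}
\eta_v=-\frac1{4\pi i}\sum_{j=1}^n\tr(Y_{j-1}\wedge Y_j)
+\frac12\tr\big(\delta L\wedge h(\ad L)\,\delta L\big)
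+\sum_{j=1}^n\frac{\phi_j}{2\pi}\,\delta\tr(LY_j)
\end{equation}
and $h$ is the entire function $h(x)=(2\pi x-\sin2\pi x)/(2\pi x^2)$.
\end{theorem}

If $L=0$, only the first sum in \eqref{etav} remains. Since $Y_j-Y_{j-1}=N_{j-1}\,\delta M_j(v)\,N_j^{-1}$, it is the vertex term of \cite{B2}. Thus Bertola's formula needs the product of the jumps to be $\1$ only at the point $v$.

\begin{theorem}\label{tau}
Near every point of $\T$, including the points of $\Theta$,
\begin{equation}\label{split}
\omega=\delta\ln\tau+\theta,
\end{equation}
where $\theta$ is a holomorphic one-form and $\tau$ is the holomorphic function given by the determinant \eqref{det}. The function $\tau$ vanishes exactly on $\Theta$, to order at least the dimension of the space of admissible vectors.

These functions form a holomorphic section of a line bundle on $\T$. The bundle carries the holomorphic connection $\nabla=\delta+\theta$, with curvature $\eta$, and $\nabla\tau=\omega\tau$. In particular the periods of $\eta$ lie in $2\pi i\mathbb Z$.
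\end{theorem}

All four theorems of this section are proved in Section~\ref{proofs}.

\subsection{Arbitrary exponents}

Let $L_v$ be any holomorphic solution of \eqref{L}, resonant or not. Growth no longer specifies the problem, so we fix at each vertex a local solution $\Psi_v$ with the properties stated in Lemma~\ref{local}. By that lemma such solutions always exist locally in $t$. If the jumps are constant near $v$, one can take $\Psi_v=z^LN_j$. We replace the growth condition by the requirement that $f\Psi_v^{-1}$ be holomorphic at $v$. Then
\[
B_v=\Psi_vA\Psi_v^{-1}-\d\Psi_v\Psi_v^{-1}
\]
is holomorphic at $v$. Let $c_\epsilon$ be the counterclockwise circle $|z|=\epsilon$.

\begin{theorem}\label{large}
Thms.~\ref{main} and \ref{tau} hold for arbitrary exponents, with the same $\eta$, once the term
\begin{equation}\label{extra}
-\frac1{2\pi i}\sum_v\oint_{c_\epsilon}\tr\big(B_v\,\delta\Psi_v\Psi_v^{-1}\big)
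\end{equation}
is added inside the limit \eqref{omega}.
\end{theorem}

\subsection{Deforming the surface}

Suppose that $\F$ is a spin structure. Let $\Delta$ be a closed coordinate disk disjoint from $\Sigma$. Let $\nu$, with $|\nu|<1$, be a smooth Beltrami coefficient supported inside $\Delta$ and holomorphic in $t$. It defines a surface $X_t$, whose holomorphic functions satisfy $f_{\bar z}=\nu f_z$. Locally, such deformations give all the moduli of $X$ with its vertices marked, because a nonzero quadratic differential cannot vanish on $\Delta$.

Assume that the spin structure has no holomorphic sections on $X_t$, as is the case for small $\nu$, and pose Problem~\ref{rhp} on $X_t$. On $\Delta$ represent a half-differential $u\sqrt{\d f}$ by the function $u\sqrt{f_z}$, and put
\[
T(z)=\tfrac12(\pa_z-\pa_w)\tr\big(S(z,w)-S_0(z,w)\1\big)\big|_{w=z}.
\]
We write $\d^2z$ for the area element.

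\begin{theorem}\label{times}
Thms.~\ref{main}--\ref{large} hold on the family $X_t$, with the same $\eta$, for the form
\[
\widehat\omega=\omega-\frac1\pi\int_\Delta T\,\delta\nu\,\d^2z .
\]
\end{theorem}

\subsection{Sharpness of the regularity}

\begin{proposition}
{\rm(a)} There are families of analytic jumps tending to $1$ in $C^{1/2}$ for which $\omega$ and $\delta\omega$ are unbounded.
{\rm(b)} For continuous jumps in $H^{1/2}$, the limit \eqref{omega} can fail to exist.
\end{proposition}

\noindent{\bf Proof.} Both examples are scalar problems on the sphere.

(a) On the unit circle take $M=\exp(t_1f(z)+t_2f(1/z))$ with $f=N^{-1/4}\sum_{k=1}^N2^{-k/2}z^{2^k}$. Then $\|f\|_{C^{1/2}}=O(N^{-1/4})$. On the other hand $\Gamma_-=\e^{-t_2f(1/z)}$, so $\omega=N^{1/2}\,t_2\,\delta t_1$.

(b) On $[0,1]$ take $M=\e^{2\pi i(t_1+t_2f)}$, $L_0=-t_1$, $L_1=t_1$. Here $f$ equals $1/|\ln z|$ near $0$, is smooth elsewhere, and vanishes near $1$. It lies in $H^{1/2}$, being the trace of the $H^1$ function $f(|z|)$. At $t_2=0$ we have $A=t_1\,\d\ln\frac{z-1}z$. The $\delta t_2$-component of the bracket in \eqref{omega} is therefore $-t_1\ln|\ln\epsilon|+O(1)$. \QED

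\subsection{Example: the angles in a scalar problem}

Take $n$ disjoint arcs from $0$ to $\infty$, straight near their ends, with constant jumps $\e^{2\pi ix_j}$. Let $\psi_j$ be the increment of $\arg z$ along the $j$-th arc. Put $x=\sum x_j$, $L_0=-x$, $L_\infty=x$. Then $A=-x\,\d z/z$, and
\[
\omega=-ix\sum_j\psi_j\,\delta x_j,\qquad \delta\omega=-i\sum_j\psi_j\,\delta x\wedge\delta x_j .
\]
In \eqref{etav} the first sums at $0$ and $\infty$ cancel, and the second terms vanish. The whole curvature comes from the angles.

\subsection{Example: Fuchsian singularities}

Take a base point with $2g$ loops dissecting $X$, and arcs joining it to points $a_1,\dots,a_m$. Choose constant jumps with trivial product at the base point, the jump on the arc to $a_k$ being $\e^{2\pi iL_k}$. The $L_k$ are arbitrary subject to \eqref{index}, so Jordan blocks and resonances are allowed. With $Y_j$ taken at the base point,
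\[
\eta=-\frac1{4\pi i}\sum_j\tr(Y_{j-1}\wedge Y_j)+\frac12\sum_k\tr\big(\delta L_k\wedge h(\ad L_k)\delta L_k\big).
\]
Up to normalization, this two-form is known from the theory of extended moduli spaces \cite{Jef,AMM}. If $L=C^{-1}\Lambda C$ with $\Lambda$ diagonal, and $c=\delta C\,C^{-1}$, then
\[
\tfrac12\tr\big(\delta L\wedge h(\ad L)\delta L\big)=\frac1{4\pi i}\tr\big(c\wedge\e^{2\pi i\Lambda}c\,\e^{-2\pi i\Lambda}\big)-\tr(\delta\Lambda\wedge c)+\delta\tr(\Lambda c).
\]
The first two terms are the contribution of a pole in \cite[Sec.~2.4]{B2}, where a circle is inserted around it. The last term is exact and accounts for the different regularization.

For fixed jumps and exponents, $\widehat\omega$ is closed by Thm.~\ref{times}. On the sphere $T\,\d z^2=\frac12\tr A^2$ in a uniformizing coordinate. If $f$ uniformizes $X_t$, the Cauchy--Pompeiu formula gives
\[
\widehat\omega=\sum_k H_k\,\delta f(a_k)+\tfrac12\sum_k\tr L_k^2\;\delta\ln f'(a_k),\qquad H_k=\tfrac12\operatorname*{res}_{a_k}\frac{\tr A^2}{\d f}.
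\]
The first sum is the Jimbo--Miwa--Ueno differential \cite{JMU}. The second appears because $\epsilon$ is measured in the original coordinates.

\subsection{Example: discontinuous symbols on the circle}

Let $\Sigma$ be the unit circle and let $M$ be piecewise $H^s$. At a discontinuity $v$ we have $\phi_1=\phi_2=\pi$. Let $U$ be the value of $M$ on the outgoing arc $\gamma_1$, and put $u=\delta U\,U^{-1}$, $x=\ad L$. The problem with jump $M^{-1}$ has exponent $-U^{-1}LU$, and \eqref{etav} reads
\begin{align*}
\eta_v[M]&=\frac1{4\pi i}\tr\Big(u\wedge\frac{1-\e^{-2\pi ix}}x\,\delta L\Big)+\tfrac12\tr\big(\delta L\wedge h(x)\delta L\big)+\tfrac12\delta\tr(Lu),\\
\eta_v[M^{-1}]&=\frac1{4\pi i}\tr\Big(u\wedge\frac{\e^{2\pi ix}-1}x\,\lambda\Big)-\tfrac12\tr\big(\lambda\wedge h(x)\lambda\big)+\tfrac12\delta\tr(Lu),
\end{align*}
where $\lambda=\delta L+xu$. The four terms not involving the angles add up to $-\delta\tr(Lu)$, so the total is zero. The two integrals in \eqref{eta} add up to $-\frac1{2\pi i}\delta\oint\tr(\d M\,M^{-1}\Xi)$. Hence, where both problems are solvable,
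\[
\omega[M]+\omega[M^{-1}]+\frac1{2\pi i}\oint\tr(\d M\,M^{-1}\Xi)
\]
is closed. For smooth symbols this is the logarithmic differential of Widom's constant \cite{Wid,CGL}. We do not address its relation to the constant found in \cite{BEV} for discontinuous symbols.

\section{Proof of Thms.~\ref{main}--\ref{times}}\label{proofs}

We work in a neighbourhood of a point $t_0\in\T$, which we shrink when needed. All estimates are uniform there.

Fix $p>2$ with $\kappa_0:=1-2/p<s-\frac12$. The Sobolev embedding and trace theorems give a bounded linear extension operator $H^s(\gamma)\to W^{1,p}(X)$. We therefore regard each jump as a $W^{1,p}$ matrix, invertible near its closed arc and holomorphic in $t$. Conversely, traces of $W^{1,p}$ functions on $C^1$ arcs lie in $H^{s'}$ for some $s'>\frac12$. By density, Stokes' theorem holds for $F\,\d G$, with $F,G\in W^{1,p}$, on Lipschitz domains with piecewise $C^1$ boundary.

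Near a vertex we cut $\ln z$ along $\gamma_1$. Let $E$ be defined on a fixed sector, of opening greater than $2\pi$, in the universal cover of the punctured disk. We write $E=\O(|z|^\kappa)$ if the $W^{1,p}$ norm of $z\mapsto E(\rho z)$ on $1<|z|<2$ is $O(\rho^\kappa)$. This implies the pointwise bound. Orders add under multiplication, and Cauchy's estimates show that $\delta$ preserves them. If $F=\O(|z|^\kappa)$ and $G=\O(|z|^{\kappa'})$, then
\begin{equation}\label{piece}
\int_I F\,\d G=O(\rho^{\kappa+\kappa'})
\end{equation}
uniformly over subarcs $I$ of $c_\rho$ or of $\gamma_j\cap\{\rho\le|z|\le2\rho\}$. Indeed, the rescaled arcs are uniformly $C^1$. No lower bound on the angles $\phi_j$ is needed.

\subsection{Three lemmas}

Power behaviour at a discontinuity is classical \cite{Vek}. We need a version with parameters in which the error stands to the right of $z^L$.

\begin{lemma}\label{local}
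Let $L$ be any holomorphic solution of \eqref{L}. On a small disk around $v$ there is an invertible matrix $\Psi_v$, holomorphic in $z\notin\Sigma$ and in $t$, with $\Psi_{v+}=\Psi_{v-}M$ and
\begin{equation}\label{asym}
\Psi_v=z^L(\1+E_j)N_j\quad\text{in the $j$-th sector},\qquad E_j=\O(|z|^\kappa),
\end{equation}
for some $\kappa>0$, the $E_j$ being holomorphic in $t$. Near an interior point of an arc there is an invertible solution, holomorphic in $t$ and of class $W^{1,p}$ on each side.
\end{lemma}

\noindent{\bf Proof.}
Morrey's inequality gives $M_j(z)-M_j(v)=\O(|z|^{\kappa_0})$. Let $\chi$ be a smooth function of $\arg z$, equal to $0$ near the bank of $\gamma_1$ in the first sector and to $1$ near the other bank. In the $j$-th sector put
\[
F=J\,M_1(z)\cdots M_j(z),\qquad J=\1+\chi\Big(\e^{-2\pi iL}\big(M_1(z)\cdots M_n(z)\big)^{-1}-\1\Big).
\]
Then $z^LF$ has the required jumps, and $FN_j^{-1}=\1+\O(|z|^{\kappa_0})$ by \eqref{L}. Hence $b=F_{\bar z}F^{-1}$ satisfies $\|b\|_{\kappa_0}<\infty$, where
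\[
\|u\|_\kappa=\sup_\rho\ \rho^{1-\kappa-2/p}\,\|u\|_{L^p(\rho<|z|<2\rho)} .
\]

Choose $\kappa\in(0,\kappa_0)$ so that $\operatorname{Re}\lambda+\kappa\notin\mathbb Z$ for all eigenvalues $\lambda$ of $\ad L(t_0)$. Let $\Pi_m(t)$ be the spectral projector of $\ad L$ for the strip $m-1<\operatorname{Re}\lambda+\kappa<m$. The operator $\mathbf k=\ad L-\sum_m m\Pi_m$ is holomorphic in $t$, and the spectrum of $\mathbf k+\kappa$ lies in $-1<\operatorname{Re}\lambda<0$. On the cut disk of radius $R$ define
\[
(\mathcal Cu)(z)=\frac1\pi\int_{|w|<R}\frac{z^{-\mathbf k}w^{\mathbf k}u(w)}{z-w}\,\d^2w .
\]

Suppose $\|u\|_\kappa\le1$. The integral of $|u|$ over a dyadic annulus of radius $\rho$ is $O(\rho^{\kappa+1})$. For some $c>0$, this annulus therefore contributes at most
\begin{align*}
C|z|^\kappa\,\big\|(\rho/|z|)^{\mathbf k+\kappa+1}\big\|&\le C'|z|^\kappa(\rho/|z|)^{c}&&\text{if }\rho<|z|/4,\\
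C|z|^\kappa\,\big\|(\rho/|z|)^{\mathbf k+\kappa}\big\|&\le C'|z|^\kappa(|z|/\rho)^{c}&&\text{if }\rho>2|z|.
\end{align*}
The remaining annuli contribute $O(|z|^\kappa)$ by H\"older's inequality, since $p>2$. Summing, we get
\begin{equation}\label{Cbound}
|\mathcal Cu(z)|\le C\|u\|_\kappa|z|^\kappa
\end{equation}
with $C$ independent of $R$. Moreover $z^L(\mathcal Cu)z^{-L}$ is single-valued and continuous on the punctured disk, and its $\bar z$-derivative is $z^Luz^{-L}$.

By \eqref{Cbound}, the operator $V\mapsto\mathcal C(Vb)$ has norm $O(R^{\kappa_0})$ on bounded functions. For small $R$ the Neumann series solves $V=\1-\mathcal C(Vb)$, holomorphically in $t$, with $|V-\1|\le C|z|^\kappa$. Continue $V$ and $b$ to the universal cover by keeping $z^LVz^{-L}$ and $z^Lbz^{-L}$ single-valued. There $V_{\bar z}=-Vb$, and the interior $L^p$ estimate for $\pa_{\bar z}$ on rescaled annuli gives $V-\1=\O(|z|^\kappa)$. Thus
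\[
\Psi_v=z^LVF=(z^LVz^{-L})\,z^LF
\]
is holomorphic in the sectors, has the required jumps, and satisfies \eqref{asym}.

At an interior point of an arc take $F=\1$ on the $-$ side and $F=M$ on the $+$ side. Then $b\in L^p$, and the same iteration with the ordinary Cauchy transform gives $V\in W^{1,p}$. \QED

Next let $a$ be a smooth $r\times r$ matrix $(0,1)$-form on $X$, holomorphic in $t$. Let $\hat a$ denote right multiplication by $a$ on row vectors of sections of $\F$. The operator $G_0=\bar\pa^{-1}$ is pseudodifferential of order $-1$. Hence $K=G_0\hat a$ lies in the third Schatten class on $L^2$, and
\[
\det\nolimits_3(1+K)=\det\big((1+K)\e^{-K+K^2/2}\big)
\]
is defined \cite[Ch.~9]{Sim}. Identifying forms with their coefficients in local coordinates, set
\begin{equation}\label{det}
\begin{gathered}
\tau=\det\nolimits_3(1+K)\,\e^{q(a,a)/2},\\
q(a,b)=-\frac1{\pi^2}\,\mathrm{p.v.}\!\iint\tr\big(a(z)b(w)\big)S_0(z,w)S_0(w,z)\,\d^2z\,\d^2w .
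\end{gathered}
\end{equation}
The bilinear form $q$ is symmetric. When $G_a=(\bar\pa+\hat a)^{-1}$ exists, it is given by
\[
G_au(z)=\frac1\pi\int u(w)S_a(z,w)\,\d^2w,
\]
where $S_a$ is the Cauchy kernel of the holomorphic structure $\bar\pa+\hat a$. In a local holomorphic frame this kernel is meromorphic in both variables. So $S_a/S_0$ is smooth near the diagonal, and the equation $\bar\pa_zS_a=-S_aa$ gives
\begin{equation}\label{diag}
S_a/S_0=\1+B(w)(z-w)-a(w)(\bar z-\bar w)+O(|z-w|^2).
\end{equation}
This defines a smooth $(1,0)$-form $B$. The following is a version of Quillen's variational formula.

\begin{lemma}\label{quillen}
The function $\tau$ is holomorphic. It vanishes exactly where $k=\dim\ker(\bar\pa+\hat a)$ is positive, and to order at least $k$. Elsewhere
\[
\delta_i\ln\tau=\frac1{2\pi i}\int_X\tr(\delta_ia\wedge B).
\]
\end{lemma}

\noindent{\bf Proof.}
Holomorphy and the description of the zero set are standard properties of $\det_3$. For the order at $t_0$, choose $\Pi$ of rank $k$ with $1+K(t_0)+\Pi$ invertible. Up to a nonvanishing factor, $\tau$ is the determinant of $1-\Pi(1+K+\Pi)^{-1}$ on the range of $\Pi$. This $k\times k$ matrix vanishes at $t_0$.

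Off the zero set,
\[
\delta_i\ln\det\nolimits_3(1+K)=\tr\big(((1+K)^{-1}-1+K)\,\delta_iK\big)=\tr(\mathcal R\,\delta_i\hat a),
\]
where $\mathcal R=G_a-G_0+G_0\hat aG_0=K^2G_a$. This operator has order $-3$. Its kernel is therefore continuous, and the trace is an integral over the diagonal.

The kernel of $\pi\mathcal R$ is $S_a-S_0\1-\dot S$, where
\[
\dot S(z,w)=\pa_\lambda S_{\lambda a}\big|_{\lambda=0}=-\frac1\pi\int S_0(y,w)a(y)S_0(z,y)\,\d^2y .
\]
Near $y=z=w$, the ratio $S_0(y,w)S_0(z,y)/S_0(z,w)$ equals $\frac1{y-w}+\frac1{z-y}$ plus a holomorphic function. The usual formulas for the derivatives of a Cauchy transform then give
\begin{gather*}
\dot S/S_0=\dot B(w)(z-w)-a(w)(\bar z-\bar w)+O(|z-w|^2),\\
\dot B(w)=-\frac1\pi\,\mathrm{p.v.}\!\int a(y)S_0(y,w)S_0(w,y)\,\d^2y .
\end{gather*}
By \eqref{diag}, the kernel of $\pi\mathcal R$ equals $B-\dot B$ on the diagonal. Hence
\[
\tr(\mathcal R\,\delta_i\hat a)=\frac1\pi\int\tr(\delta_ia\,B)\,\d^2w-q(a,\delta_ia).
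\]
The factor $\e^{q(a,a)/2}$ cancels the last term, and $\d\bar w\wedge\d w=2i\,\d^2w$. \QED

The last lemma is algebraic. For a local solution $\Psi$ at $v$ put $\xi=\Psi^{-1}\delta\Psi$ and $A^0=\Psi^{-1}\d\Psi$. With all arcs oriented outwards, define
\begin{equation}\label{V}
\mathcal V_\epsilon[\Psi]=\sum_{j=1}^n\tr\Big(\Xi_1\big(\xi_{2-}+\tfrac12\Xi_2\big)\Big)\Big|_{\gamma_j\cap c_\epsilon}+\oint_{c_\epsilon}\tr\big(\xi_2\,\delta_1A^0\big).
\end{equation}

\begin{lemma}\label{model}
Let $Q(t)$ be holomorphic and invertible, and let $\Psi^0=Qz^LN_j$, whose jumps are the constants $M_j(v)$. Then $\mathcal V_\epsilon[\Psi^0]\to2\pi i\,\eta_v(\delta_1,\delta_2)$ as $\epsilon\to0$.
\end{lemma}

\noindent{\bf Proof.}
Put $\ell=\ln z$. Let $\ell_j$ be its value at $\gamma_j\cap c_\epsilon$, with $\ell_{n+1}=\ell_1+2\pi i$. The matrix $Z(\ell)=(Q\e^{\ell L})^{-1}\delta(Q\e^{\ell L})$ satisfies
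\begin{equation}\label{Z}
Z'+[L,Z]=\delta L .
\end{equation}
In the $j$-th sector,
\[
\xi=N_j^{-1}(Z+Y_j)N_j,\qquad \delta A^0=N_j^{-1}(\delta L+[L,Y_j])N_j\,\d\ell .
\]
By \eqref{L}, the value on the $-$ side of $\gamma_1$ is given by $j=0$, $\ell=\ell_1$. Therefore
\begin{align*}
\mathcal V_\epsilon={}&\sum_j\tr\Big((Y_{j,1}-Y_{j-1,1})\big(Z_2(\ell_j)+\tfrac12(Y_{j,2}+Y_{j-1,2})\big)\Big)\\
&+\sum_j\int_{\ell_j}^{\ell_{j+1}}\tr\big((Z_2+Y_{j,2})(\delta_1L+[L,Y_{j,1}])\big)\,\d\ell .
\end{align*}
By \eqref{Z} and $\delta Y_j=Y_j\wedge Y_j$, the integrand equals
\[
\tr(Z_2\,\delta_1L)+\tr(Z_2'\,Y_{j,1})+\big(\delta\tr(LY_j)\big)(\delta_1,\delta_2).
\]
Summation by parts gives
\[
\mathcal V_\epsilon=\Big(-\tfrac12\sum_j\tr(Y_{j-1}\wedge Y_j)+\sum_j(\ell_{j+1}-\ell_j)\,\delta\tr(LY_j)\Big)(\delta_1,\delta_2)+\mathcal I,
\]
\[
\mathcal I=\tfrac12\tr(Y_{n,1}Y_{n,2})+\tr\big(Y_{n,1}Z_2(\ell_1+2\pi i)\big)+\int_0^{2\pi i}\tr\big(Z_2(\ell_1+u)\,\delta_1L\big)\,\d u .
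\]
Since $\ell_{j+1}-\ell_j\to i\phi_j$, it remains to compute $\mathcal I$. With $x=\ad L$, equations \eqref{Z} and \eqref{L} give
\[
Z(\ell_1+u)=\e^{-ux}Z(\ell_1)+\frac{1-\e^{-ux}}x\,\delta L,\qquad Y_n=-\frac{1-\e^{-2\pi ix}}x\,\delta L .
\]
The operator $x$ is skew for the trace pairing. So the two terms containing $Z_2(\ell_1)$ cancel, and
\[
\mathcal I=\tr\bigg(\delta_1L\,\Big(\frac{1-\cos2\pi x}{x^2}+\frac{2\pi ix-1+\e^{-2\pi ix}}{x^2}\Big)\delta_2L\bigg)=2\pi i\tr\big(\delta_1L\;h(x)\,\delta_2L\big).
\]
As $h$ is odd, this is $2\pi i$ times the middle term of \eqref{etav}. \QED

\subsection{Proof of Thms.~\ref{main}--\ref{large}}

We allow arbitrary exponents and keep the term \eqref{extra} until the last step.

\paragraph{Step 1: normalization at the vertices.}
For each eigenvalue $\lambda$ of $L(t_0)$, let $\pi_\lambda(t)$ be the spectral projector of $L(t)$ for the eigenvalues near $\lambda$. Put $Q=\sum_\lambda\pi_\lambda(t_0)\pi_\lambda(t)$. Then $\widetilde L=QLQ^{-1}$ commutes with every $\pi_\lambda(t_0)$, and so does $\delta\widetilde L$. On matrices commuting with these projectors, $\ad\widetilde L(t_0)$ is nilpotent. Hence, for $t$ near $t_0$,
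\[
z^{-\widetilde L}\,\delta z^{\widetilde L}=\int_0^{\ln z}\e^{-u\ad\widetilde L}\,\delta\widetilde L\,\d u=\O(|z|^{-\kappa/2}).
\]
Replace $\Psi_v$ by $Q\Psi_v$. This does not change \eqref{extra}, because $B_v$ is holomorphic. Now $\Psi_v=\Psi^0(\1+\O(|z|^\kappa))$ with $\Psi^0=Qz^LN_j=z^{\widetilde L}QN_j$, so
\begin{equation}\label{xi}
(\Psi^0)^{-1}\delta\Psi^0=\O(|z|^{-\kappa/2}),\qquad \Psi_v^{-1}\delta\Psi_v-(\Psi^0)^{-1}\delta\Psi^0=\O(|z|^{\kappa/2}).
\end{equation}
Also $\Psi_v^{-1}\d\Psi_v-N_j^{-1}LN_j\,\d z/z$ is a sum of terms $F\,\d G$ of total order $\kappa$. By \eqref{piece}, replacing $\Psi_v$ by $\Psi^0$ changes $\mathcal V_\epsilon$ and $\oint_{c_\epsilon}\tr(A^0\xi)$ by $O(\epsilon^{\kappa/2})$.

\paragraph{Step 2: a smooth $\bar\pa$-operator.}
Cover $X$ by finitely many disks $U_k$ carrying local solutions $\Psi_k$, with $\Psi_k=\1$ if $U_k$ misses $\Sigma$. Arrange that each vertex has a neighbourhood meeting only its own disk. By Morera's theorem the ratios $\Psi_k\Psi_l^{-1}$ are holomorphic across $\Sigma$. They define a holomorphic vector bundle $\mathcal E_t$.

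A vector $f$ is admissible exactly when every $f\Psi_k^{-1}$ is holomorphic. For arbitrary exponents this is the definition. Under item 4 of the data it follows from \eqref{asym}: the growth condition gives $f\Psi_v^{-1}=o(|z|^{-1})$, a removable singularity, and the converse is immediate. Thus the admissible vectors are the sections of $\mathcal E_t\otimes\F$.

By the argument principle, $\deg\mathcal E_t$ is the difference of the two sides of \eqref{index}, hence zero. By Riemann--Roch, $h^0=h^1$ for $\mathcal E_t\otimes\F$. So Problem~\ref{rhp} is uniquely solvable exactly when $t\notin\Theta$, and $S$ is then the Cauchy kernel of this bundle. In particular
\begin{equation}\label{Aloc}
A=\Psi_k^{-1}B_k\Psi_k+\Psi_k^{-1}\d\Psi_k,\qquad B_k\text{ holomorphic on }U_k .
\end{equation}
This shows that the integral over $\Sigma_\epsilon$ in \eqref{omega} is defined.

Having degree zero, $\mathcal E_{t_0}$ is smoothly trivial. So there are smooth invertible matrices $g_k$ such that the products $g_k\Psi_k(t_0)$ agree on overlaps. Since $GL_r(\C)$ is connected, we may take $g_k=\1$ near the vertices. With a partition of unity $\chi_k$, put
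\[
P=\sum_k\chi_k\,g_k\Psi_k(t),\qquad a=\bar\pa P\,P^{-1}.
\]
For $t$ near $t_0$, each $P\Psi_k^{-1}$ is smooth, invertible and holomorphic in $t$. Hence $P_+=P_-M$, and $P=\Psi_v$ near $v$. The form $a$ is smooth on $X$ and vanishes near the vertices.

A vector $uP$ is admissible exactly when $\bar\pa u+ua=0$. We define $\tau$ by \eqref{det} with this $a$. Lemma~\ref{quillen} then proves the claims about its zeros. In particular $\Theta$ is a proper analytic subset of $\T$. Finally $S(z,w)=P(w)^{-1}S_a(z,w)P(z)$, so \eqref{diag} gives
\begin{equation}\label{AB}
A=P^{-1}BP+P^{-1}\pa P .
\end{equation}

\paragraph{Step 3: the splitting \eqref{split}.}
Put $\xi=P^{-1}\delta P$, and on $\Sigma$ put $\mu=\d M\,M^{-1}$ and $\zeta=\xi_-+\Xi$. Then
\[
\delta a=P\,\bar\pa\xi\,P^{-1},\qquad \xi_+=M^{-1}\zeta M,\qquad A_+=M^{-1}(A_-+\mu)M .
\]
Since $A$ is holomorphic off $\Sigma$, \eqref{AB} implies
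\[
\tr(\delta_ia\wedge B)=\d\tr(A\xi_i)+\tr(P^{-1}\pa P\wedge\bar\pa\xi_i).
\]
Integrate over $X$ cut along $\Sigma$, with the $\epsilon$-disks removed. This region is a finite union of Lipschitz domains, because small circles cross the arcs transversally. Lemma~\ref{quillen} and Stokes' theorem give
\begin{equation}\label{stokes}
2\pi i\,\delta_i\ln\tau=\int_{\Sigma_\epsilon}\tr(A_-\Xi_i+\mu\zeta_i)-\sum_v\oint_{c_\epsilon}\tr(A\xi_i)+W_i,
\end{equation}
where $W_i=\int_X\tr(P^{-1}\pa P\wedge\bar\pa\xi_i)$. The integrand of $W_i$ vanishes near the vertices.

By \eqref{Aloc}, on $c_\epsilon$ we have $\tr(A\xi)=\tr(A^0\xi)+\tr(B_v\delta\Psi_v\Psi_v^{-1})$. So \eqref{stokes} says that the bracket in \eqref{omega}, with \eqref{extra} added, equals $\delta\ln\tau+\theta_\epsilon$, where
\begin{equation}\label{theta}
\theta_\epsilon=\frac1{2\pi i}\bigg(\sum_v\oint_{c_\epsilon}\tr(A^0\xi)-\int_{\Sigma_\epsilon}\tr(\mu\zeta)-W\bigg)-\ln\epsilon\sum_v\tr(L_v\delta L_v).
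\end{equation}
This form does not involve $S$, and it is holomorphic across $\Theta$.

By \eqref{piece} and \eqref{xi}, the part of $\int\tr(\mu\zeta)$ in a dyadic annulus of radius $\rho$ is $O(\rho^{\kappa/2})$. So this integral converges as $\epsilon\to0$. By Step 1, the circle integral equals
\[
\sum_j\int_{\ell_j}^{\ell_{j+1}}\tr\big(L(Z+Y_j)\big)\,\d\ell+O(\epsilon^{\kappa/2}).
\]
Here $\tr(LZ)=\tr(LQ^{-1}\delta Q)+\ell\tr(L\delta L)$, and each $\ell_j-\ln\epsilon$ converges. The only divergent term is therefore $2\pi i\ln\epsilon\,\tr(L\delta L)$, which \eqref{theta} subtracts. Hence $\theta_\epsilon$ converges uniformly to a holomorphic form $\theta$. This proves the existence of $\omega$ and \eqref{split}. It also gives $\delta\omega=\delta\theta=\lim\delta\theta_\epsilon$.

\paragraph{Step 4: the curvature.}
We differentiate the terms of \eqref{theta}, evaluating all two-forms on $(\delta_1,\delta_2)$. The last term is closed. We use
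\begin{gather*}
\delta_1\xi_2-\delta_2\xi_1=-[\xi_1,\xi_2],\qquad \delta_i(P^{-1}\d P)=\d\xi_i+[P^{-1}\d P,\xi_i],\\
\delta_i\mu=\d\Xi_i+[\Xi_i,\mu],\qquad \delta_1\zeta_2-\delta_2\zeta_1=[\Xi_1,\zeta_2]-[\Xi_2,\zeta_1]-[\zeta_1,\zeta_2].
\end{gather*}
In $\delta W$ the commutators cancel, leaving $\int\tr(\d\xi_1\wedge\d\xi_2)$. By Stokes' theorem,
\[
\delta W=\int_{\Sigma_\epsilon}\tr\big(\zeta_1\d\zeta_2+\mu[\zeta_1,\zeta_2]-\xi_{1-}\d\xi_{2-}\big)-\sum_v\oint_{c_\epsilon}\tr(\xi_1\d\xi_2).
\]
The other two terms give
\begin{align*}
\delta\int_{\Sigma_\epsilon}\tr(\mu\zeta)&=\int_{\Sigma_\epsilon}\tr\big(\zeta_2\,\d\Xi_1-\zeta_1\,\d\Xi_2-\mu[\zeta_1,\zeta_2]\big),\\
\delta\oint_{c_\epsilon}\tr(A^0\xi)&=\oint_{c_\epsilon}\tr\big(\xi_2\,\delta_1A^0-\xi_1\d\xi_2\big).
\end{align*}
Substituting $\zeta=\xi_-+\Xi$, we obtain
\[
2\pi i\,\delta\theta_\epsilon=\frac12\int_{\Sigma_\epsilon}\tr(\Xi_1\d\Xi_2-\Xi_2\d\Xi_1)-\int_{\Sigma_\epsilon}\d\tr\Big(\Xi_1\big(\xi_{2-}+\tfrac12\Xi_2\big)\Big)+\sum_v\oint_{c_\epsilon}\tr(\xi_2\,\delta_1A^0).
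\]
The function under $\d$ equals $\frac12\tr\big(\Xi_1(\xi_{2-}+M\xi_{2+}M^{-1})\big)$. It changes sign when the arc is reversed and $M$ is inverted. Its endpoint contributions may therefore be computed with the arcs oriented outwards at each vertex. The last two terms then add up to $\sum_v\mathcal V_\epsilon[\Psi_v]$. Step 1 and Lemma~\ref{model} now give $\delta\theta=\eta$.

\paragraph{Step 5: conclusion.}
On the overlap of two neighbourhoods, $\delta\ln(\tau/\widetilde\tau)=\widetilde\theta-\theta$ is holomorphic. So $\tau/\widetilde\tau$ is holomorphic and nowhere zero. These ratios are the transition functions of the line bundle, and the operators $\delta+\theta$ glue to a connection on it. This proves Thm.~\ref{large}.

Under item 4 of the data, \eqref{asym} and \eqref{xi} give $\delta\Psi_v\Psi_v^{-1}=\Psi_v\xi\Psi_v^{-1}=o(|z|^{-1})$, since $\kappa$ may be taken as small as we wish. As $B_v$ is bounded, \eqref{extra} tends to zero. This proves Thms.~\ref{main} and \ref{tau}. \QED

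\subsection{Proof of Thm.~\ref{times}}

In Step 2 we may also arrange that $P=\1$ near $\Delta$. Then $a$ and $\xi$ vanish there, and $P$ and $\theta$ do not involve $\nu$. On $\Delta$ the operator $\bar\pa$ is replaced by
\[
D=\pa_{\bar z}-\nu\pa_z-\tfrac12\nu_z .
\]
Define $\tau$ by \eqref{det} with $G_0=D^{-1}$. The variation of $\ln\tau$ through $a$ is computed as before and equals $\omega-\theta$. It remains to find its variation $\delta_\nu$ through $D$.

Since $\delta_\nu G_0=-G_0\,\delta D\,G_0$, we have
\[
\delta_\nu\ln\det\nolimits_3(1+K)=\tr\big(\delta D\,(G_a-G_0)\big)+\tr(\delta D\,KG_0)-\tr(\delta D\,K^2G_0).
\]
All three operators are smoothing, because $\delta D$ and $a$ have disjoint supports. For the same reason the kernel $\delta_\nu S_0$ is smooth on $\operatorname{supp}a\times\operatorname{supp}a$.

The second trace equals $-\frac1\pi\int\tr a(w)\,\delta_\nu S_0(w,w)\,\d^2w$. It vanishes because the Cauchy kernel of a spin structure is antisymmetric. The third term is cancelled by
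\[
\tfrac12\delta_\nu q(a,a)=-\tr(\delta_\nu G_0\,\hat a\,G_0\,\hat a)=\tr(\delta D\,K^2G_0).
\]
Finally $S_a=S$ on $\Delta\times\Delta$, and an integration by parts gives
\[
\delta_\nu\ln\tau=-\frac1\pi\int_\Delta\big(\delta\nu\,\pa_z+\tfrac12\delta\nu_z\big)\tr(S-S_0\1)\Big|_{w=z}\d^2z=-\frac1\pi\int_\Delta T\,\delta\nu\,\d^2z .
\]
Thus $\widehat\omega=\delta\ln\tau+\theta$, and Steps 4 and 5 apply unchanged. \QED

\end{document}
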